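\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cjt}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
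\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Special values and zeros of dynamical zeta functions]{On the algebraic independence of special values and zeros of dynamical zeta functions in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goss $L$-series are Euler products over the cycles of Frobenius. We study the complex Euler products obtained by replacing Frobenius with a polynomial over $\Qbar$ whose critical points escape to infinity. When the critical orbits are independent, we determine all algebraic relations among the values of the Selberg type zeta functions at integer exponents and algebraic twists. In particular, the Ruelle zeta values of $z^2+c$ at all positive integers, for all algebraic $c$ outside the Mandelbrot set, are algebraically independent. For $z^d+c$ we also prove an inequality of Schanuel type, and we show that the Ruelle resonances are simple and algebraically independent. The proofs use a determinant formula, the hypertranscendence of B\"ottcher functions, and two versions of Mahler's method.
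\end{abstract}

\maketitle

\section{Introduction}

Special $L$-values in characteristic $p$ are understood to a degree that has no parallel over the complex numbers. Yu \cite{Yu91} proved that the Carlitz zeta function takes a transcendental value at every positive integer, and Chang and Yu \cite{CY07} found all algebraic relations among these values. Gezmi\c{s} and Namoijam \cite{GN26} treated $L$-series of Drinfeld modules. Recently Ye \cite{Ye26} showed that $L(\varphi^\vee,\rho,k)$ is transcendental for every Drinfeld module $\varphi$ over $\FF_q(\theta)$, every Artin representation $\rho$ and every $k\geq0$. Ye's argument has two steps: a norm of the value is an algebraic multiple of a determinant, and the entries of this determinant are linear forms in algebraically independent numbers. The classical conjectures behind these theorems, such as the algebraic independence of $\zeta(3),\zeta(5),\ldots$, remain open. One may therefore ask whether the two steps can be carried out for natural Euler products with complex values.

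The primes of $\FF_q[\theta]$ are the cycles of the map $z\mapsto z^q$. In this article we replace that map by a monic polynomial $f\in\Qbar[z]$ of degree $d\geq2$. We call $f$ \emph{escaping} if all its critical points tend to $\infty$ under iteration. For example, $z^2+c$ is escaping exactly when $c$ lies outside the Mandelbrot set. For a cycle $\gamma\subset\CC$ of $f$, let $|\gamma|$ be its length and let $\lambda_\gamma=\prod_{x\in\gamma}f'(x)$ be its multiplier. Following Ruelle \cite{Rue76}, put
\[
\zeta_f(k,T)=\prod_\gamma\bigl(1-\lambda_\gamma^{-k}T^{|\gamma|}\bigr)^{-1},\qquad
Z_f(k,T)=\prod_\gamma\prod_{j\geq0}\bigl(1-\lambda_\gamma^{-k-j}T^{|\gamma|}\bigr).
\]
These are the zeta functions of Ruelle and Selberg type attached to $f$, twisted by the character $\gamma\mapsto T^{|\gamma|}$. For escaping $f$ and integers $k\geq1$, the function $Z_f(k,T)$ is entire in $T$, and
\begin{equation}\label{eq:quot}
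\zeta_f(k,T)=Z_f(k+1,T)/Z_f(k,T),\qquad Z_f(1,T)=1.
\end{equation}

Let $f_1,\ldots,f_r$ be polynomials of the same degree. List the distinct critical points of $f_1$, then those of $f_2$, and so on, as $x_1,\ldots,x_s$, and let $\phi_\nu$ be the polynomial to which $x_\nu$ belongs. We say that the critical points are \emph{independent} if the points $(\phi_1^n(x_1),\ldots,\phi_s^n(x_s))$, $n\geq0$, are Zariski dense in $\Aff^s$. This is automatic for a single escaping polynomial $z^d+c$. Our first theorem is an archimedean counterpart of the theorems of Chang--Yu and Ye.

\begin{thm}\label{thm:values}
Let $f_1,\ldots,f_r\in\Qbar[z]$ be monic escaping polynomials of degree $d$ with independent critical points. Then the numbers
\[
Z_{f_i}(k,\tau),\qquad 1\leq i\leq r,\quad k\in\ZZ_{\geq2},\quad \tau\in\Qbar^\times,
\]
are algebraically independent over $\QQ$, provided that $(k,\tau)=(3,4)$ is left out when $d=2$. For $f=z^2+c$ the omitted value satisfies
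\begin{equation}\label{eq:euler}
(c+2)\,Z_f(3,4)=c\,Z_f(2,2)^2 .
\end{equation}
\end{thm}

The relation \eqref{eq:euler} plays the part of Euler's relation between $\zeta(4)$ and $\zeta(2)^2$. In the quadratic family the independence hypothesis can be dropped.

\begin{cor}\label{cor:quad}
The numbers $\zeta_{z^2+c}(k,1)$, where $k$ runs over the positive integers and $c$ over the algebraic numbers outside the Mandelbrot set, are algebraically independent.
\end{cor}

Our second theorem allows transcendental twists.

\begin{thm}\label{thm:schanuel}
Let $f=z^d+c$ be escaping, with $c\in\Qbar$.
\begin{enumerate}
\item If $(k_1,\tau_1),\ldots,(k_r,\tau_r)$ are distinct pairs with $k_i\in\ZZ_{\geq2}$ and $\tau_i\in\CC\setminus\{0,d^{k_i-1}\}$, then
\[
\trdeg_\QQ\QQ\bigl(\tau_1,\ldots,\tau_r,Z_f(k_1,\tau_1),\ldots,Z_f(k_r,\tau_r)\bigr)\geq r .
\]
\item For every integer $k\geq2$, all zeros of $Z_f(k,T)$ are simple.
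\end{enumerate}
\end{thm}

The reciprocals of the zeros of $Z_f(k,T)$ are the \emph{Ruelle resonances}. They are the non-zero eigenvalues of the transfer operator $h\mapsto\sum_{f(x)=z}f'(x)^{-k}h(x)$ on functions holomorphic near the Julia set \cite{Rue76}.

\begin{cor}\label{cor:zeros}
Let $f$ be as in Theorem \ref{thm:schanuel}. Each function $Z_f(k,T)$, $k\geq2$, has infinitely many zeros, and the zeros of all these functions are distinct and algebraically independent. If $d=2$ and $c<-2$, and if
\[
P(k)=\lim_{n\to\infty}\frac1n\log\sum_{f^n(x)=x}|(f^n)'(x)|^{-k}
\]
is the topological pressure, then $e^{P(2)},e^{P(4)},e^{P(6)},\ldots$ are algebraically independent.
\end{cor}

Here $-P(2)$ is the rate of escape from a neighbourhood of the Julia set in the plane. These results suggest the following statement, which we cannot prove inside the Mandelbrot set.

\begin{cjt}\label{cjt}
Let $f=z^2+c$ be hyperbolic, with $c\in\Qbar$ and with infinite critical orbit. Then the numbers $\zeta_f(k,1)$, $k\geq2$, are algebraically independent.
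\end{cjt}

The closest earlier work on these functions is due to Levin, Sodin and Yuditskii \cite{LSY91,LSY94}. They expressed Fredholm determinants with rational weights through the critical orbits, and Proposition \ref{prop:det} is a version of their formula. For $z^2+c$ and $k=2$ it gives a single series, of a kind treated by Becker \cite{Bec93} and T\"opfer \cite{Top95} in their extension of Mahler's method to rational transformations. We claim no novelty for the transcendence of the values of such a series.

In general, $Z_f(k,T)$ is a determinant whose size grows with $k$, and it takes the place of the regulator in \cite{Ye26}. Its entries involve higher derivatives, at the critical values, of solutions of $F=p+T(f')^{1-k}F\circ f$. The main point is to find all algebraic relations among these derivatives. Different exponents interact, since the derivative of a solution for $k$ obeys, up to lower terms, the equation for $k-1$. We separate the exponents with two derivations of the differential field of the B\"ottcher function. To pass from functions to numbers at several critical points at once, we use a dimension count near the origin of an algebraic cone. For transcendental twists we combine a uniform zero estimate with a count of the values of polynomials of bounded size.

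Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:F} we prove the determinant formula and the independence of the functions in it. Section \ref{sec:proofs} contains the proofs of the main results and a discussion of their limits.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We regard $\Qbar$ as a subfield of $\CC$ and use the following notation.
\begin{center}
\begin{tabular}{l@{\quad=\quad}l}
$f^n$ & the $n$-th iterate of $f$.\\
$u$ & $1/z$, the coordinate at infinity.\\
$\ord$ & the $u$-adic valuation on $\CC(\!(u)\!)$.\\
$\sigma$ & the endomorphism $h\mapsto h\circ f$ of $\CC(\!(u)\!)$.\\
$w$ & $k-1$, a positive integer.
\end{tabular}
\end{center}
A \emph{postcritical point} is a point $f^n(x)$ with $f'(x)=0$ and $n\geq1$.

\begin{lem}\label{lem:const}
A finite-dimensional $\sigma$-stable $\CC$-subspace of $\CC(\!(u)\!)$ is contained in $\CC$.
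\end{lem}

\begin{proof}
Let $h\notin\CC$ have constant term $h_0$. The series $\sigma^n(h-h_0)$ have the distinct orders $d^n\ord(h-h_0)$, so they are linearly independent.
\end{proof}

\subsection{Dynamical zeta functions}
The Julia set of an escaping polynomial is a Cantor set on which $f$ is expanding; see \cite{Mil06}. In particular all cycles in $\CC$ are repelling. Taking logarithms in the Euler product gives
\begin{equation}\label{eq:trace}
Z_f(k,T)=\exp\Bigl(-\sum_{n\geq1}\Theta_n\frac{T^n}{n}\Bigr),\qquad
\Theta_n=\sum_{f^n(x)=x}\frac{(f^n)'(x)^{-k}}{1-(f^n)'(x)^{-1}} .
\end{equation}
For $k=1$, the number $\Theta_n$ is the sum of the residues of $1/(f^n(z)-z)$, which is zero. This proves \eqref{eq:quot}.

\subsection{B\"ottcher functions}
Let $B=z+O(1)\in\Qbar(\!(u)\!)$ be the B\"ottcher function of $f$, so that $\sigma B=B^d$. Put $y=B/B'=z+O(1)$. Then
\begin{equation}\label{eq:y}
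\sigma y=d^{-1}f'y .
\end{equation}

\begin{thm}[Becker--Bergweiler \cite{BB95}]\label{thm:BB}
If $f$ is not linearly conjugate to $z^d$ or to plus or minus a Chebyshev polynomial, then $B$ satisfies no algebraic differential equation over $\CC(z)$.
\end{thm}

The excluded polynomials, which we call \emph{exceptional}, have connected Julia sets. Hence $z,y,y',y'',\ldots$ are algebraically independent over $\CC$ when $f$ is escaping.

\subsection{Periodic subvarieties and the Nullstellensatz}
The next theorem is needed only for Corollary \ref{cor:quad}.

\begin{thm}\label{thm:MS}
Let $\phi_1,\ldots,\phi_s$ be non-exceptional polynomials of degree $d$, acting coordinatewise on $\Aff^s$.
\begin{enumerate}
\item \textup{(Medvedev--Scanlon \cite{MS14})} If $V\neq\Aff^s$ is an irreducible periodic subvariety on which no coordinate is constant, then the closure of the projection of $V$ to some pair of coordinates is a curve.
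\item \textup{(Ghioca--Krieger--Nguyen--Ye \cite{GKNY17})} If $(z^2+c_1,z^2+c_2)$ has an irreducible periodic curve on which neither coordinate is constant, then $c_1=c_2$.
\end{enumerate}
\end{thm}

\begin{thm}[Krick--Pardo--Sombra \cite{KPS01}]\label{thm:KPS}
Let $g_1,\ldots,g_s\in\ZZ[x_1,\ldots,x_n]$ have degrees at most $\beta$, coefficients at most $e^h$ in absolute value, and no common complex zero. Then $\sum_ib_ig_i$ is a non-zero integer for some $b_i\in\ZZ[x_1,\ldots,x_n]$ of degree $O_n(\beta^n)$ whose coefficients are at most $\exp O_n(\beta^n(h+\log s+\beta))$ in absolute value.
\end{thm}

\section{The functions $F_{w,p}$}\label{sec:F}

In this section $f\in\Qbar[z]$ is monic and escaping, with independent critical points. It follows that no critical point is postcritical and that distinct critical points have distinct images.

\subsection{The determinant formula}
Put $\mcC_wh=(f')^{-w}\,h\circ f$, and let $\Pi h$ be the sum of the principal parts of $h$ at the critical points. Define
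\[
W_w=\Pi\,\mcC_w\,\CC[z].
\]
Every $p\in W_w$ vanishes at $\infty$, and $(f')^wp$ is a polynomial. If $x$ is a critical point of local degree $e_x$, then $\mcC_w(z-f(x))^a$ has order $ae_x-w(e_x-1)$ at $x$. Therefore $\Pi\mcC_wh$ depends only on the derivatives of order less than $w$ of $h$ at the critical values, and
\begin{equation}\label{eq:dim}
\dim W_w=\sum_{f'(x)=0}\Bigl\lceil\frac{w(e_x-1)}{e_x}\Bigr\rceil .
\end{equation}
For $p\in W_w$ we put
\[
F_{w,p}(z,T)=\sum_{n\geq0}T^n\,\mcC_w^np(z).
\]
Near $\infty$ and near each postcritical point we have $|\mcC_w^np|\leq\exp(-\epsilon d^n)$ for some $\epsilon>0$ and all large $n$. So $F_{w,p}$ is holomorphic there in $z$, and entire of order zero in $T$. It satisfies
\begin{equation}\label{eq:F}
F_{w,p}=p+T\,\mcC_wF_{w,p}.
\end{equation}
Differentiating \eqref{eq:F} shows that the vector $\bF$ of the functions $\partial_z^a\partial_T^jF_{w,p}$, for $a\leq a_0$ and $j\leq j_0$, satisfies a system
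\begin{equation}\label{eq:system}
\bF=\bb+A\,(\bF\circ f).
\end{equation}
The matrix $A$ is lower triangular with diagonal entries $T(f')^{a-w}$. If $p$ has algebraic coefficients, then $A$ and $\bb$ have entries in $\Qbar[T,z,1/f']$.

One of these functions is elementary in terms of $y$. Let $g_w$ be the polynomial part of $y^w$, and put $q_w=g_w-d^w\mcC_wg_w$. By \eqref{eq:y} we have $y^w=d^w\mcC_wy^w$, so $q_w=(1-d^w\mcC_w)(g_w-y^w)$ vanishes at $\infty$. It follows that
\begin{equation}\label{eq:qw}
q_w=-d^w\,\Pi\mcC_wg_w\in W_w,\qquad F_{w,q_w}(z,d^w)=g_w-y^w .
\end{equation}
We have $q_w\neq0$ because $y$ is transcendental. The case $w=1$ of \eqref{eq:qw} continues $y$ holomorphically to the postcritical points.

Fix a basis $\mcB_w\subset\Qbar(z)$ of $W_w$ containing $q_w$, and write
\[
\Pi\mcC_wh=\sum_{p\in\mcB_w}\ell_p(h)\,p .
\]
The $\ell_p$ are linearly independent linear forms, with algebraic coefficients, in the numbers $h^{(a)}(v)$, where $a<w$ and $v$ is a critical value.

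\begin{prop}[cf.\ \cite{LSY91,LSY94}]\label{prop:det}
We have
\[
Z_f(w+1,T)=\det\Bigl(I+T\bigl(\ell_p(F_{w,p'}(\,\cdot\,,T))\bigr)_{p,p'\in\mcB_w}\Bigr).
\]
\end{prop}

\begin{proof}
Let $U$ be the union of a disc $\{R<|z|\leq\infty\}$ and of small open discs around the finitely many postcritical points outside it, all with disjoint closures. Choose first $R$, and then the radii backwards along the critical orbits, so that $f(\overline U)\subset U$, and so that $\overline U$ lies in the basin of $\infty$ and contains no zero of $f'$. Let $\Gamma$ be the positively oriented boundary of $\CC\setminus U$.

A continuous kernel $K$ on $\Gamma\times\Gamma$ acts by $Kh(z)=\frac1{2\pi i}\int_\Gamma K(z,x)h(x)\,dx$ and has trace $\frac1{2\pi i}\int_\Gamma K(x,x)\,dx$. For small $T$, its Fredholm determinant is $\det(1-TK)=\exp(-\sum_nT^n\Tr K^n/n)$, and Fredholm determinants are multiplicative. Take
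\[
K(z,x)=\frac{f'(z)^{-w}}{f(z)-x},\qquad K_0(z,x)=\sum_{p\in\mcB_w}p(z)\,\ell_p\Bigl(\frac1{\,\cdot\,-x}\Bigr).
\]
By Cauchy's formula, $K$ and $K_0$ act as $\mcC_w$ and $\Pi\mcC_w$ on functions holomorphic near $\overline U$ and zero at $\infty$. For $x\notin U$, partial fractions give
\[
(\mcC_w-\Pi\mcC_w)\frac1{z-x}=\sum_{f(x')=x}\frac{f'(x')^{-w-1}}{z-x'},
\]
and the points $x'$ lie outside $\overline U$. Hence the iterated kernels are
\[
K^n(z,x)=\frac{(f^n)'(z)^{-w}}{f^n(z)-x},\qquad
(K-K_0)^n(z,x)=\sum_{f^n(x')=x}\frac{(f^n)'(x')^{-w-1}}{z-x'} .
\]
The function $K^n(x,x)$ is holomorphic on $\overline U$ and is $O(x^{-2})$ at $\infty$. So $\Tr K^n=0$ and $\det(1-TK)=1$. The function $(K-K_0)^n(x,x)$ is meromorphic on $\CC\setminus U$. Its poles are the fixed points of $f^n$, and its residues are the terms of $\Theta_n$ in \eqref{eq:trace} for $k=w+1$. Therefore
\[
Z_f(w+1,T)=\det(1-TK+TK_0)=\det\bigl(1+TK_0(1-TK)^{-1}\bigr).
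\]
The operator $K_0(1-TK)^{-1}$ has image in $W_w$ and sends $p'\in W_w$ to $\Pi\mcC_wF_{w,p'}$. This proves the formula for small $T$, and the right side is entire.
\end{proof}

\begin{eg}\label{eg:quad}
Let $f=z^2+c$ and $w\in\{1,2\}$. Then $W_w=\CC z^{-w}$ and
\[
Z_f(w+1,T)=1+\sum_{n\geq1}\frac{T^n}{\bigl(2^nf(0)f^2(0)\cdots f^n(0)\bigr)^w}.
\]
We find $g_1=z$ and $q_1=-c/z$, so $y=z+c/z+O(z^{-3})$. Then $g_2=z^2+2c$ and $q_2=-(c^2+2c)/z^2$. By \eqref{eq:qw},
\[
Z_f(w+1,2^w)\,q_w=q_w+2^w\Pi\mcC_w(g_w-y^w)=-y(c)^wz^{-w}.
\]
Thus $Z_f(2,2)=y(c)/c$ and $Z_f(3,4)=y(c)^2/(c^2+2c)$. This proves \eqref{eq:euler}.
\end{eg}

\subsection{Functional independence}
Put $\mcK=\CC(z,y,y',\ldots)\subset\CC(\!(u)\!)$. This field is $\sigma$-stable by \eqref{eq:y}. We call a triple $(w,p,\tau)$, with $p\in\mcB_w$ and $\tau\in\CC^\times$, \emph{admissible} if $(p,\tau)\neq(q_w,d^w)$.

\begin{thm}\label{thm:fun}
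The series $\partial_z^a\partial_T^jF_{w,p}(z,\tau)$, for $(w,p,\tau)$ admissible, $0\leq a<w$ and $j\geq0$, are algebraically independent over $\mcK$.
\end{thm}

The differential transcendence of a single solution of an equation like \eqref{eq:F} is studied in \cite{DFM23}. For the joint statement we need two lemmas. The first is a criterion in the style of Kubota \cite{Kub77}.

\begin{lem}\label{lem:kubota}
Let $\bx\in\CC(\!(u)\!)^m$ satisfy $\bx=\bb+A\,\sigma\bx$ with $\bb\in\mcK^m$ and $A\in\mathrm{GL}_m(\CC)$. If the entries of $\bx$ are algebraically dependent over $\mcK$, then $\ell\bx\in\mcK$ for some left eigenvector $\ell\neq0$ of $A$.
\end{lem}

\begin{proof}
For $P\in\mcK[\bY]$ put $P^*=P^\sigma(A^{-1}(\bY-\bb))$, so that $P^*(\bx)=\sigma(P(\bx))$. After a constant change of variables $A$ is triangular, and then $*$ preserves leading monomials for a suitable graded lexicographic order. Let $P$ be the monic relation with the least leading monomial. By minimality, $P^*=\mu P$ for some $\mu\in\CC^\times$.

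Let $e\geq1$ be the degree of $P$ and $P_e$ its top form. We have $P_e^\sigma(\bY)=\mu P_e(A\bY)$, so the coefficients of $P_e$ are constant by Lemma \ref{lem:const}. By the chain rule, the $\CC$-span of the partial derivatives of $P$ of order $e-1$ is stable under $*$. By Lemma \ref{lem:const} again, their values at $\bx$ are constant. One of these derivatives has a non-zero linear part. Hence the space of constant row vectors $\ell$ with $\ell\bx\in\mcK$ is non-zero. It is stable under $\ell\mapsto\ell A^{-1}$, so it contains an eigenvector.
\end{proof}

\begin{lem}\label{lem:rational}
Let $g\in\CC(z)$ and $\tau\in\CC^\times$, and suppose that $q=g-\tau\mcC_wg$ is a non-zero element of $W_w$. Then $\tau=d^w$ and $q\in\CC q_w$.
\end{lem}

\begin{proof}
The function $\tau\,g\circ f-(f')^wg$ is a polynomial. If $g$ has $n$ finite poles counted with multiplicity, this gives $dn\leq n$. So $g$ is a polynomial, say of degree $e$. Since $q$ vanishes at $\infty$, the leading terms of $g$ and $\tau\mcC_wg$ agree. Thus $e=de-w(d-1)$, that is $e=w$, and $\tau=d^w$. Let $\alpha$ be the leading coefficient of $g$. The same comparison applies to $g-\alpha g_w$, which has degree less than $w$ and must therefore vanish.
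\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
Put $\delta=y\,\partial_z$. By \eqref{eq:y},
\[
\delta\sigma=d\,\sigma\delta,\qquad y^{-w}\mcC_wh=d^{-w}\sigma(y^{-w}h).
\]
After a triangular change of variables over $\mcK$, we may consider instead the series $x_{a,j}=\delta^a(y^{-w}\partial_T^jF_{w,p}(z,\tau))$. By \eqref{eq:F},
\[
x_{a,0}=\delta^a(y^{-w}p)+\tau d^{a-w}\sigma x_{a,0},\qquad
x_{a,j}=d^{a-w}(\tau\,\sigma x_{a,j}+j\,\sigma x_{a,j-1})\quad(j\geq1).
\]
Any finite number of these series belong to a system as in Lemma \ref{lem:kubota}, with one Jordan block of eigenvalue $\tau d^{a-w}$ for each $(w,p,\tau,a)$. The left eigenvectors involve only the $x_{a,0}$. So if the theorem fails, there are $h\in\mcK$ and $\mu\in\CC^\times$ with
\begin{equation}\label{eq:cob}
h-\mu\,\sigma h=\sum_{w}\sum_{a<w}\delta^a(y^{-w}p_{w,a}).
\end{equation}
Here the sum is finite, the $p_{w,a}$ are not all zero, and $p_{w,a}$ is a linear combination of those $p\in\mcB_w$ for which $(w,p,\mu d^{w-a})$ is admissible.

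Put $z_n=\delta^nz$, so that $z_0=z$ and $z_1=y$. By Theorem \ref{thm:BB}, $\mcK$ is the field of rational functions in the independent variables $z_0,z_1,\ldots$. Define $\CC$-derivations of $\mcK$ by
\[
L_0z_n=nz_n,\qquad L_1z_n=n(n-1)z_{n-1}.
\]
On the generators one checks that $[L_0,\delta]=\delta$ and $[L_1,\delta]=2L_0$. Consequently, for $g\in\CC(z)$ and $\nu\in\ZZ$,
\begin{equation}\label{eq:sl2}
\begin{aligned}
L_0\delta^a(y^\nu g)&=(\nu+a)\,\delta^a(y^\nu g),\\
L_1\delta^a(y^\nu g)&=a(2\nu+a-1)\,\delta^{a-1}(y^\nu g).
\end{aligned}
\end{equation}
We have $\sigma z_n=d^{-n}\delta^nf$. So \eqref{eq:sl2} with $\nu=0$ gives $L_0\sigma=\sigma L_0$ and $L_1\sigma=d^{-1}\sigma L_1$, first on the generators and then on $\mcK$.

Choose $(w,a)$ with $p_{w,a}\neq0$ and $a$ maximal, and put $\mu_1=\mu d^{-a}$. Apply $L_1^a$ to \eqref{eq:cob}, followed by $L_0+w'$ for every $w'\neq w$ in the sum. For $\nu=-w$ and $1\leq i\leq a<w$, the factor $i(2\nu+i-1)$ is non-zero. After scaling, we obtain $h_1\in\mcK$ with
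\[
h_1-\mu_1\sigma h_1=y^{-w}p_{w,a}.
\]
The element $(L_0+w)h_1$ is killed by $1-\mu_1\sigma$, so it is constant by Lemma \ref{lem:const}. Hence $h_2=-L_0h_1/w$ satisfies the same equation as $h_1$, and $L_0h_2=-wh_2$.

Suppose that $h_2$ involves some $z_n$ with $n\geq2$, and take $n$ maximal. We have $\sigma z_i\in\CC[z_0,\ldots,z_i]$ and $\partial(\sigma z_n)/\partial z_n=d^{-n}f'$. Differentiating the equation with respect to $z_n$ shows that $h_3=z_1\,\partial h_2/\partial z_n$ satisfies $h_3=\mu_1d^{1-n}\sigma h_3$. Thus $h_3$ is a non-zero constant. This is absurd, since $L_0h_3=(1-n-w)h_3$.

Therefore $h_2\in\CC(z,y)$, and $L_0h_2=-wh_2$ means that $h_2=y^{-w}g$ with $g\in\CC(z)$. The equation becomes $g-\mu d^{w-a}\mcC_wg=p_{w,a}$. By Lemma \ref{lem:rational}, $\mu d^{w-a}=d^w$ and $p_{w,a}\in\CC q_w$. This contradicts admissibility.
\end{proof}

\section{Algebraic independence of values and zeros}\label{sec:proofs}

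\subsection{Some lemmas}
The first lemma is a theorem of Nishioka type \cite{Nis96} in several variables, in which the orbit is only assumed to be Zariski dense. The idea of working modulo the ideal of the orbit is taken from Adamczewski and Faverjon \cite{AF23}.

\begin{lem}\label{lem:mahler}
Let $L$ be a number field, and let $\phi=(\phi_1,\ldots,\phi_s)$ be a tuple of monic polynomials of degree $d$ over $L$, acting coordinatewise. Let $\bF$ be a vector of convergent power series over $L$ in $\bu=(1/z_1,\ldots,1/z_s)$, whose entries are algebraically independent over $\CC(\bu)$. Suppose that $\bF=\bb+A\,(\bF\circ\phi)$, where $A$ and $\bb$ are rational over $L$. Let $\bv\in L^s$ have a Zariski dense orbit which tends to $\infty$ in each coordinate, and along which $A$, $A^{-1}$ and $\bb$ are regular. Then the entries of $\bF(\bv)$, defined through the functional equation, are algebraically independent.
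\end{lem}

\begin{proof}
Suppose that they satisfy a relation of degree $e$. Let $G_1,\ldots,G_M$ be the monomials of degree at most $e$ in $\bF$, and let $\bu_n$ be the coordinates of $\phi^n(\bv)$, for large $n$. Substituting the iterated functional equation in the relation gives vectors $\blam_n\in L^M\setminus\{0\}$ at which
\[
\Phi(\bu,\blam)=\sum_i\lambda_iG_i(\bu)
\]
satisfies $\Phi(\bu_n,\blam_n)=0$. The point $(\bu_n,\blam_n)$ has logarithmic Weil height $O(d^n)$, and $\log\|\bu_n\|\leq-\epsilon d^n$ for some $\epsilon>0$.

Consider the Zariski closure in $\Aff^s\times\Aff^M$ of the union of the lines $\{\bu_n\}\times\CC\blam_n$. Let $V$ be an irreducible component dominating $\Aff^s$. The lines contained in $V$ are dense in $V$, even after finitely many are discarded. Thus the ideal $I$ of $V$ is homogeneous in $\blam$, the origin lies on $V$, and $\mu=\dim V\geq2$. We enlarge $L$ so that $V$ is defined over $L$.

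The function $\Phi$ does not vanish on any non-empty open subset of $V(\CC)$ near the origin. Indeed, such a subset contains a smooth point with $\blam\neq0$ at which $V\to\Aff^s$ is a submersion. Cutting $V$ by hyperplanes through this point, we get a local section $\bu\mapsto\blam(\bu)\neq0$ whose coordinates are algebraic functions. The identity $\Phi(\bu,\blam(\bu))=0$ would contradict the independence of the entries of $\bF$.

Hence the germ of $V\cap\{\Phi=0\}$ at the origin has dimension at most $\mu-1$. Let $\mathfrak n=(\bu,\blam)$. By the theory of the Hilbert--Samuel function,
\[
\dim_LL[[\bu,\blam]]/(I,\Phi,\mathfrak n^t)=O(t^{\mu-1}).
\]
On the other hand, the polynomials of degree at most $N$ span a space of dimension $\gg N^\mu$ modulo $I$. For large $N$ we therefore find $P\in L[\bu,\blam]\setminus I$ of degree at most $N$ which lies in $(I,\Phi,\mathfrak n^t)$ with $t\gg N^{\mu/(\mu-1)}$.

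We may take $P$ homogeneous in $\blam$. Then $P=P_1+P_2\Phi+P_3$, where $P_1\in I$, where $P_2$ is a polynomial, and where $P_3$ is a form of degree at most $N$ in $\blam$ whose coefficients are convergent series of order at least $t-N$ in $\bu$. If $(\bu_n,\blam_n)\in V$, it follows that
\[
\log|P(\bu_n,\blam_n)|\leq-\epsilon td^n+O(Nd^n)+O_P(1).
\]
By Liouville's inequality, this logarithm is at least $-O(Nd^n)-O_P(1)$ unless the value is zero. Fix $N$ large. Then $P$ vanishes on all but finitely many of the lines in $V$. Hence $P\in I$, a contradiction.
\end{proof}

For the next two lemmas, fix a number field $L\subset\CC$ and an integer $D\geq1$. We say that a polynomial $Q$ over $L$ has \emph{height at most $H$} if $D^{\lfloor H\rfloor}Q$ has integral coefficients and if, in each complex embedding, the absolute values of the coefficients of $Q$ have sum at most $e^H$. Such bounds add under multiplication. The following elementary criterion serves in place of Philippon's \cite{Phi86}.

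\begin{lem}\label{lem:count}
Let $\bxi\in\CC^n$ and $\kappa=\trdeg_\QQ\QQ(\bxi)$. Let $J\geq1$, $\rho\geq2$ and $H\geq\beta\geq1$. Suppose that $Q_0,\ldots,Q_J$ are polynomials over $L$ of degree at most $\beta$ and height at most $H$, and that the numbers $s_j=-\log|Q_j(\bxi)|$ satisfy
\[
1\leq s_0\leq H,\qquad s_j\leq s_{j+1}\leq\rho s_j .
\]
Then $s_J\ll(\rho J)^{\kappa+1}\beta^\kappa H$, with a constant depending only on $\bxi$, $L$ and $D$.
\end{lem}

\begin{proof}
We first show that polynomials of degree at most $\beta'$ and height at most $H'$, where $H'\geq\beta'\geq1$, take at most $\exp O(\beta'^{\,\kappa}H')$ values at $\bxi$. By Noether normalization, $L[\bxi]$ is generated as a module over a polynomial ring $\QQ[\eta_1,\ldots,\eta_\kappa]$ by finitely many elements $e_1=1,e_2,\ldots$. Multiplication by each $\xi_i$, and by each element of an integral basis of $L$, is described by a fixed matrix over this ring. So after multiplication by one common integer, each value has the form $\sum_iP_i(\eta)e_i$, where the $P_i$ are integer polynomials of degree $O(\beta')$ with coefficients $\exp O(H')$. This gives the bound.

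Now put $\beta'=2\rho J\beta$ and $H'=2\rho JH$. By the greedy algorithm, every $x\in[0,s_J]$ exceeds by less than $s_0$ a sum of at most $2\rho J$ of the numbers $s_j$, with repetitions allowed. Let $K=\lfloor s_J/4H'\rfloor$. Taking products of the $Q_j$, we get polynomials $R_1,\ldots,R_K$ of degree at most $\beta'$ and height at most $H'$ with
\[
(4i-1)H'\leq-\log|R_i(\bxi)|\leq4iH'.
\]
The sums $\sum_in_iR_i$, with integers $0\leq n_i<e^{H'}$, then take distinct values at $\bxi$. Since $\log s_J\leq H'$, they have height at most $3H'$. Hence $KH'\ll\beta'^{\,\kappa}H'$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:gap}
Let $\btau\in\CC^r$. For every sufficiently large $X$ there is $S\in[X,X^{3r+5}]$ such that every polynomial $Q$ over $L$ of degree and height at most $X$ satisfies
\[
|Q(\btau)|\geq e^{-S}\qquad\text{or}\qquad|Q(\btau)|<e^{-XS}.
\]
\end{lem}

\begin{proof}
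Otherwise each interval $(X^j,X^{j+1}]$ with $1\leq j\leq3r+5$ contains a number $-\log|Q(\btau)|$. Lemma \ref{lem:count}, with $\beta=X$ and $H=\rho=X^2$, then gives $X^{3r+5}\ll X^{3r+4}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:values}}
Let $v_\nu=\phi_\nu(x_\nu)$ be the critical values. For each $\nu$ we take a separate variable $z_\nu$ and two families of functions attached to $\phi_\nu$:
\begin{enumerate}
\item the functions $\partial_z^aF_{w,p}(z_\nu,\tau)$ with $(w,p,\tau)$ admissible, $\tau\in\Qbar^\times$ and $a<w$;
\item the function $F_{1,q_1}(z_\nu,d)=g_1-y$ and all its derivatives.
\end{enumerate}
By Theorems \ref{thm:BB} and \ref{thm:fun}, they are algebraically independent over $\CC(z_\nu)$. As the variables are separate, the functions for all $\nu$ together are algebraically independent over $\CC(z_1,\ldots,z_s)$. Any finite number of them belong to a direct sum of systems \eqref{eq:system} over a number field. No postcritical point is critical, so Lemma \ref{lem:mahler} applies, and their values at $(v_1,\ldots,v_s)$ are algebraically independent.

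Let $\Omega$ be the field generated over $\Qbar$ by the values of the second family. Since the forms $\ell_p$ are linearly independent, the numbers $\ell_p(F_{w,p'}(\,\cdot\,,\tau))$, for all $f_i$, all $p\in\mcB_w$ and all admissible $(w,p',\tau)$ with $\tau\in\Qbar^\times$, are algebraically independent over $\Omega$. We regard them as variables. By Proposition \ref{prop:det}, $Z_{f_i}(w+1,\tau)$ is a polynomial over $\Omega$ in these variables, and different triples $(i,w,\tau)$ involve disjoint sets of variables. So the non-constant ones among these polynomials are algebraically independent over $\Omega$.

If $\tau\neq d^w$, every entry of the matrix contains a variable of its own, and the determinant is not constant. Let $\tau=d^w$. By \eqref{eq:qw}, the column indexed by $q_w$ is the coordinate vector of
\[
q_w+d^w\Pi\mcC_w(g_w-y^w)=-d^w\Pi\mcC_wy^w .
\]
This column has entries in $\Omega$. It is non-zero, because $y$ takes transcendental values at the critical values. Every entry of the other columns contains a variable of its own. Hence the determinant is again non-constant if $\dim W_w\geq2$.

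By \eqref{eq:dim}, we have $\dim W_w=1$ only if $f_i$ has a single critical point and either $w=1$ or $d=w=2$. The second case is the omitted one, and Example \ref{eg:quad} proves \eqref{eq:euler}. In the first case $Z_{f_i}(2,d)$ is a non-zero algebraic multiple of the corresponding number $y(v_\nu)$. These numbers are algebraically independent elements of $\Omega$, which completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:quad}]
Let $c_1,\ldots,c_r$ be distinct algebraic numbers outside the Mandelbrot set. The Zariski closure of the orbit of $0$ under $(z^2+c_1,\ldots,z^2+c_r)$ has a periodic irreducible component $V$ containing infinitely many points of the orbit. No coordinate is constant on $V$, so $V=\Aff^r$ by Theorem \ref{thm:MS}. The corollary now follows from Theorem \ref{thm:values} and \eqref{eq:quot}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:schanuel}}
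From now on $f=z^d+c$ and $L=\QQ(c)$, and $D$ is a positive multiple of $d$ such that $Dc$ is integral. Let $w_i=k_i-1$, let $\bt=(t_1,\ldots,t_r)$ be variables, and put
\[
\Delta(\bt)=\prod_it_i(t_i-d^{w_i})\prod_{i<j,\ w_i=w_j}(t_i-t_j).
\]
Since the twist $d^w$ is now excluded, the choice of basis of $W_w$ is immaterial, and we use the basis consisting of powers of $u$. Fix $j_0\in\{0,1\}$. Let $\bF=(F_1,\ldots,F_m)$ be the vector of all functions $\partial_z^a\partial_T^jF_{w_i,p}(z,t_i)$, with $p$ in this basis of $W_{w_i}$, $a<w_i$ and $j\leq j_0$. It has three properties.
\begin{enumerate}
\item[(a)] For every $\bt\in\CC^r$ with $\Delta(\bt)\neq0$, the $F_i$ are algebraically independent over $\CC(u)$.
\item[(b)] We have $\sigma\bF=\bb'+A'\bF$, where $A'$ is lower triangular with monomials on the diagonal, and the entries of $A'$ and $\bb'$ are Laurent polynomials in $u$ and $\bt$ over $\ZZ[1/d]$.
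\item[(c)] In a monomial of degree at most $N$ in $u,F_1,\ldots,F_m$, the coefficient of $u^j$ is a polynomial in $\bt$ of degree at most $N\log_2(j+1)$ and height $O(N+j)$.
\end{enumerate}
Property (a) is Theorem \ref{thm:fun}. Property (b) follows from \eqref{eq:system}, since $f'=dz^{d-1}$. In (c), the degree bound holds because $\ord\mcC_w^np\geq d^n$. The bound on denominators holds because $\mcO_L[[u/D]]$ is stable under $\mcC_w$ and $\partial_z$. The bound on absolute values is Cauchy's inequality on a polydisc $|u|\leq\epsilon$, $|t_i|\leq2$, applied to each conjugate of $\bF$.

For a polynomial $P(u,\bY)$, whose coefficients may depend on $\bt$, we write
\[
P(u,\bF)=\sum_{j\geq0}a_j(P)\,u^j .
\]
We need a zero estimate which is uniform in $\bt$. The classical resultant argument of Mahler's method gives one.

\begin{lem}\label{lem:zero}
There is an integer $\kappa_0$ such that $\ord P(u,\bF)\leq N^{\kappa_0}$ for all $\bt\in\CC^r$ with $\Delta(\bt)\neq0$, all $N\geq2$, and all non-zero $P\in\CC[u,\bY]$ of degree at most $N$.
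\end{lem}

\begin{proof}
We treat $P\in\CC[u,Y_1,\ldots,Y_i]$ by induction on $i$, with all constants independent of $\bt$. The case $i=0$ is clear. Since $P$ has at most $N$ irreducible factors, we may assume that $P$ is irreducible and involves $Y_i$. The series $E=P(u,\bF)$ is non-zero by (a).

Let $e\in\CC[u]$ be a fixed common denominator of $\sigma u$, $A'$ and $\bb'$, and put
\[
\widetilde P=e^NP(\sigma u,\bb'+A'\bY)\in\CC[u,Y_1,\ldots,Y_i].
\]
This polynomial has degree $O(N)$. Its degrees in $\bY$ and in $Y_i$ equal those of $P$, and $\widetilde P(u,\bF)=e^N\sigma E$ has order at least $d\ord E$. If $P$ divides $\widetilde P$, the quotient lies in $\CC[u]$, and so $(d-1)\ord E=O(N)$. Otherwise the resultant of $P$ and $\widetilde P$ with respect to $Y_i$ is a non-zero polynomial of degree $O(N^2)$ in $u,Y_1,\ldots,Y_{i-1}$. It lies in the ideal $(P,\widetilde P)$, so its value at $\bF$ has order at least $\ord E$. The induction hypothesis finishes the proof.
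\end{proof}

Fix $\btau\in\CC^r$ with $\Delta(\btau)\neq0$, and put $N_1=N^{\kappa_0}$. From here on, implied constants may depend on $\btau$. Let $\|P\|$ denote the largest absolute value of a coefficient of $P$.

\begin{lem}\label{lem:lower}
For $\bt=\btau$ and every $P\in\CC[u,\bY]$ of degree at most $N$,
\[
\max_{j\leq N_1}|a_j(P)|\geq\exp(-N^{O(1)})\,\|P\| .
\]
\end{lem}

\begin{proof}
Consider the matrix of the linear map $P\mapsto(a_j(P))_{j\leq N_1}$. It has at most $2^{N_1+1}$ maximal minors. By (c), they are polynomials in $\bt$ of degree and height $N^{O(1)}$. By Lemma \ref{lem:zero}, they have no common zero with $\Delta\neq0$, and the same holds after any automorphism of $\CC$.

Clear denominators, and write the minors as integer polynomials in $\bt$ and a primitive element $\alpha$ of $L$. Treat $\alpha$ as a variable, and adjoin its minimal polynomial together with $1-t_0\Delta(\bt)$. The resulting system has no complex zero. Apply Theorem \ref{thm:KPS}, and evaluate at $\alpha$, $\bt=\btau$ and $t_0=1/\Delta(\btau)$. This shows that some minor has absolute value at least $\exp(-N^{O(1)})$ at $\btau$. The lemma follows from Cramer's rule.
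\end{proof}

\begin{prop}\label{prop:trdeg}
The field $\QQ(\btau,\bF(c,\btau))$ has transcendence degree at least $m$.
\end{prop}

\begin{proof}
Let $\kappa$ be this transcendence degree, and let $N$ be large.

\emph{Step 1: the auxiliary polynomial.} Put $\beta_0=\lceil(m+2)N\log_2N\rceil$ and $M_0=\lfloor\epsilon N^{m+1}\rfloor$, with $\epsilon>0$ small and fixed. We seek a non-zero $P\in\ZZ[\bt,u,\bY]$, of degree at most $\beta_0$ in $\bt$ and at most $N$ in $(u,\bY)$, such that
\begin{equation}\label{eq:siegel}
a_j(P)=0\quad\text{in }L[\bt]\qquad(j<M_0).
\end{equation}
There are $\binom{N+m+1}{m+1}\binom{\beta_0+r}{r}$ unknowns. By (c), there are at most $[L:\QQ]M_0\binom{2\beta_0+r}{r}$ equations over $\ZZ$, which is less than half as many. Siegel's lemma gives a solution of height $N^{O(1)}$.

\emph{Step 2: specialization.} The coefficients of $P$ may be very small at $\btau$. Following a device of Chudnovsky \cite{Chu84}, we pass to the derivatives $P_\nu=\partial_\bt^\nu P/\nu!$. We view them as polynomials in $(u,\bY)$ with coefficients in $\ZZ[\bt]$. These coefficients, and the polynomials $a_j(P_\nu)$ with $j\leq N_1$, have degree and height $N^{O(1)}$.

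Let $X$ be a fixed power of $N$ which exceeds $NN_1^2$ and every quantity written $N^{O(1)}$ in this proof or in Lemma \ref{lem:lower}. None of those quantities depends on $X$. Take $S$ from Lemma \ref{lem:gap}. Call a number \emph{large} if its absolute value is at least $e^{-S}$, and \emph{negligible} if its absolute value is less than $e^{-XS}$. At $\btau$, each of the polynomials just listed is large or negligible.

Some $P_\nu$ has a non-zero integer among its coefficients. So we can choose $\nu$ with $|\nu|$ minimal such that $P_\nu$ has a large coefficient at $\btau$. Put $a_j=a_j(P_\nu)(\btau)$. Apply Leibniz's rule to \eqref{eq:siegel}. For $j<M_0$, it expresses $a_j$ linearly in the coefficients of the $P_{\nu'}$ with $|\nu'|<|\nu|$, which are negligible at $\btau$. Thus
\[
|a_j|\leq\exp(N^{O(1)}-XS)<e^{-S}\qquad(j<M_0).
\]
By Lemma \ref{lem:lower}, some $a_j$ with $j\leq N_1$ has absolute value at least $e^{-X-S}$, and is therefore large. Let $M$ be the first index for which $a_M$ is large. Then $M_0\leq M\leq N_1$, and $a_j$ is negligible for $j<M$.

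\emph{Step 3: values along the critical orbit.} Put $E(u)=\sum_ja_ju^j$ and $c_n=f^n(c)$. There is $\Lambda>0$ such that $\Lambda_n=\log|c_n|$ equals $\Lambda d^n+o(1)$. Let $n_0$ be the least integer with $\Lambda_{n_0}\geq4S$, and put
\[
J=\lceil\log_dN_1\rceil,\qquad n_1=n_0+J .
\]
Then $n_1=O(\log N)$ and $\Lambda_{n_1}=O(SN_1)$, so $M\Lambda_{n_1}\leq XS/2$.

Let $n_0\leq n\leq n_1$, and consider the series $E(1/c_n)$. By Cauchy's inequality, $|a_j|\leq\exp(N^{O(1)}+O(j))$. The term of index $M$ has absolute value between $e^{-S-M\Lambda_n}$ and $e^{X-M\Lambda_n}$. The earlier terms contribute at most $Me^{-XS}$, and the later terms at most $e^{X-(M+1)\Lambda_n}$. Since $X\leq S\leq\Lambda_n/4$, the term of index $M$ dominates. Hence, uniformly in $n$ as $N\to\infty$,
\begin{equation}\label{eq:size}
-\log|E(1/c_n)|=(1+o(1))\,M\Lambda d^n .
\end{equation}

\emph{Step 4: counting.} Put $\bxi=(\btau,\tau_1^{-1},\ldots,\tau_r^{-1},\bF(c,\btau))$. The number $c_n$ is non-zero and has height $O(d^n)$. Iterating (b), we find a fixed integer $b$ such that
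\[
(c_0c_1\cdots c_n)^{bN}E(1/c_n)=Q_n(\bxi)\qquad(n_0\leq n\leq n_1),
\]
where $Q_n$ is a polynomial over $L$ of degree $O(N\log N)$ and height $O(Nd^n)$. The first factor changes the logarithm by $O(Nd^n)=o(Md^n)$. So \eqref{eq:size} also holds for $-\log|Q_n(\bxi)|$.

Apply Lemma \ref{lem:count} to $Q_{n_0},\ldots,Q_{n_1}$, with $\rho=2d$, and with $\beta$ and $H$ suitable constant multiples of $N\log N$ and $Nd^{n_1}$. The condition $s_0\leq H$ holds because $M\leq d^J$. We obtain
\[
Md^{n_1}\ll(\log N)^{\kappa+1}(N\log N)^\kappa Nd^{n_1}.
\]
Since $M\gg N^{m+1}$, letting $N\to\infty$ gives $\kappa\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schanuel}]
(1) Take $j_0=0$, and let $\Omega$ be the field generated over $\Qbar$ by the $\tau_i$ and the $Z_f(k_i,\tau_i)$. The entries of $\bF(c,\btau)$ fall into $r$ disjoint blocks, one for each $i$. By Proposition \ref{prop:det}, each block satisfies a non-trivial polynomial equation over $\Omega$. So $\bF(c,\btau)$ has transcendence degree at most $m-r$ over $\Omega$. Proposition \ref{prop:trdeg} gives $\trdeg_\QQ\Omega\geq r$.

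(2) Suppose that $\tau$ is a multiple zero of $Z_f(k,T)$. Then $\tau\neq0$, and $\tau\neq d^{k-1}$ by Theorem \ref{thm:values}. Take $r=1$ and $j_0=1$, and let $Y(T)$ be the matrix in Proposition \ref{prop:det}. We have
\[
\det Y(\tau)=0,\qquad\Tr\bigl(\adj Y(\tau)\cdot Y'(\tau)\bigr)=0 .
\]
The first equation is a non-trivial relation over $\Qbar(\tau)$ among the values with $j=0$. If $\adj Y(\tau)\neq0$, the second is a non-trivial relation among the values with $j=1$, over the field generated by $\tau$ and the values with $j=0$. If $\adj Y(\tau)=0$, then $Y(\tau)$ has corank at least two, which is a condition of codimension four. In both cases $\bF(c,\tau)$ has transcendence degree at most $m-2$ over $\Qbar(\tau)$. This contradicts Proposition \ref{prop:trdeg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
The function $Z_f(k,T)$ is entire of order zero and has algebraic Taylor coefficients. It is not a polynomial, by Theorem \ref{thm:values}, so it has infinitely many zeros. As noted above, these differ from $0$ and $d^{k-1}$. Theorem \ref{thm:schanuel}(1), applied to distinct pairs $(k_i,\tau_i)$ with $Z_f(k_i,\tau_i)=0$, shows that the $\tau_i$ are algebraically independent, and in particular distinct.

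If $d=2$ and $c<-2$, the Julia set is real. For even $k$, the numbers $\Theta_n$ in \eqref{eq:trace} are then positive, and $\Theta_n^{1/n}\to e^{P(k)}$. By Pringsheim's theorem, $e^{-P(k)}$ is a singular point of $\log Z_f(k,T)$. It is therefore a zero of $Z_f(k,T)$.
\end{proof}

\subsection{Further directions and obstructions}
Our results are in characteristic zero. They do not address Ye's conjecture on Drinfeld modules over finite extensions \cite[Conjecture 1.3]{Ye26}. Within dynamics, there are three limitations.

First, the critical points must escape. The proofs rely on the fact that $f^n(c)$ approaches $\infty$ as fast as its height allows. If $c$ lies in a hyperbolic component of the Mandelbrot set and has infinite critical orbit, then this orbit converges only geometrically, while its logarithmic height still grows like $2^n$. Liouville's inequality is then of no use. This is what prevents us from proving Conjecture \ref{cjt} in general.

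Second, Theorem \ref{thm:schanuel} is restricted to one critical point. Theorem \ref{thm:fun} has no such restriction, but Step 3 of Proposition \ref{prop:trdeg} uses a power series in one variable with a dominant term. An extension to several critical points would need a version of Lemma \ref{lem:mahler} with transcendental parameters.

Finally, the exponent must be an integer. For other exponents the weight $(f')^{-k}$ is in general branched at the critical points, and the operator $K_0$ in Proposition \ref{prop:det} has no analogue of finite rank. In particular, we obtain no information on the arithmetic nature of the Hausdorff dimension of the Julia set.

\end{document}
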